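\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ol}{\overline}

\title{A proof of the F\"uredi--Maleki conjecture and its extension to all cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How few edges of a graph with $n$ vertices and $e$ edges can lie in copies of $K_{r+1}$? For triangles, F\"uredi and Maleki conjectured a description of the extremal graphs, and Gruslys and Letzter confirmed the resulting value of the minimum for sufficiently large $n$. Gruslys and Letzter also posed the problem for larger cliques. We determine the exact minimum and all extremal graphs, for every $r$, $n$ and $e$. In particular, the F\"uredi--Maleki conjecture holds in full. The proof builds on the use of a matching to produce non-edges in the recent proof of the Murty--Simon conjecture by Das and Fox.
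\end{abstract}

\maketitle

\section{Introduction}

Let $T_r(n)$ be the balanced complete $r$-partite graph on $n$ vertices, and let $t_r(n)$ be its number of edges. By Tur\'an's theorem \cite{Tur41} from 1941, an $n$-vertex graph with more than $t_r(n)$ edges contains a copy of $K_{r+1}$. There are two natural ways to make this quantitative. One is to count the copies of $K_{r+1}$, which leads to the theorems of Razborov \cite{Raz08} and Reiher \cite{Rei16}. The other, which is our subject, is to count the edges that these copies cover.

For triangles, the first result of the second kind is due to Erd\H{o}s, Faudree and Rousseau \cite{EFR92}. They showed in 1992 that $\floor{n^2/4}+1$ edges force at least $2\floor{n/2}+1$ edges to lie in triangles. F\"uredi and Maleki \cite{FM17} proposed an answer for every number of edges, based on the case $r = 2$ of the following construction.

The graph $G_r(a,b,c)$ has vertex classes $A$, $B$ and $C$ of sizes $a$, $b$ and $c$. The set $A$ is a clique, $B$ induces $T_{r-1}(b)$, and $C$ is independent. All edges between $B$ and $A \cup C$ are present, and there are none between $A$ and $C$ (see Figure \ref{fig:construction}). A vertex of $C$ has an $(r-1)$-partite neighborhood, so none of the $bc$ edges between $B$ and $C$ lies in a $K_{r+1}$.

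\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\node[draw, circle, minimum size=1.8cm, label=below:{$A$}] (A) at (0,0) {$K_a$};
\node[draw, circle, minimum size=1.8cm, label=below:{$B$}] (B) at (3.8,0) {$T_{r-1}(b)$};
\node[draw, circle, minimum size=1.8cm, label=below:{$C$}] (C) at (7.6,0) {$\ol{K_c}$};
\draw[line width=3pt, gray] (A) -- (B);
\draw[line width=3pt, blue!60] (B) -- (C);
\end{tikzpicture}
\caption{The graph $G_r(a,b,c)$. Each thick line is a complete bipartite graph. No edge of the one on the right lies in a $K_{r+1}$.} \label{fig:construction}
\end{figure}

The F\"uredi--Maleki conjecture \cite[Conjecture 1]{FM17} says that for $e > n^2/4$, every graph with $n$ vertices and $e$ edges that minimizes the number of edges in triangles is obtained from some $G_2(a,b,c)$ by deleting fewer than $a-1$ edges, all inside $A \cup B$. Using a symmetrization method, F\"uredi and Maleki showed that the predicted minimum is correct up to an additive error of $3n/2$. Gruslys and Letzter \cite{GL18} removed this error for all sufficiently large $n$, by a long structural analysis in three ranges of $e$. Their theorem leaves open both the smaller values of $n$ and the claim that there are no other minimizers. The analogous question for longer odd cycles has also been studied; see \cite{EFR92, FM17, GHV19}.

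Less was known about larger cliques. F\"uredi and Maleki list graphs of chromatic number greater than three as an open direction. Gruslys and Letzter \cite[Problem 55 of the arXiv version]{GL18} ask how many edges must lie in cliques of a given order, and which graphs are extremal. They suggest that the extremal graphs arise by adding a clique to one part of a complete multipartite graph. We are not aware of an earlier solution, even an asymptotic one, for any clique larger than a triangle.

Here we solve this problem completely. Fix $r \geq 2$, and call an edge of a graph \emph{covered} if it lies in a copy of $K_{r+1}$, and \emph{uncovered} otherwise. Given $n$ and $e$, call a pair $(b,c)$ of nonnegative integers \emph{feasible} if $b + c \leq n$ and $G_r(n-b-c,b,c)$ has at least $e$ edges. Let
\[ p_r(n,e) = \max\{bc : (b,c) \text{ is feasible}\}. \]
For $e \leq t_r(n)$ there are graphs with no covered edges, so only larger $e$ are of interest.

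\begin{theorem} \label{thm:main}
Let $r \geq 2$ and $t_r(n) < e \leq \binom{n}{2}$. The minimum number of covered edges in a graph with $n$ vertices and $e$ edges is
\[ e - p_r(n,e). \]
Such a graph $G$ attains the minimum if and only if it has a vertex partition $A \cup B \cup C$ (with empty parts allowed) in which $\abs{B}\abs{C} = p_r(n,e)$, the graph $G[B]$ is $(r-1)$-partite, and every vertex of $C$ has neighborhood exactly $B$.
\end{theorem}

So every minimizer comes from a complete $r$-partite graph by adding a clique $A$ to one part and then possibly deleting some edges inside $A \cup B$, as Gruslys and Letzter expected. We record three consequences.

\begin{corollary} \label{cor:fm}
The F\"uredi--Maleki conjecture holds for all $n$.
\end{corollary}

The second extends the Erd\H{o}s--Faudree--Rousseau theorem to all cliques. For $r \geq 3$, it shows that a single edge above the Tur\'an number forces quadratically many covered edges.

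\begin{corollary} \label{cor:threshold}
Let $n > r \geq 2$ and $m = n - \ceil{n/r}$. Every $n$-vertex graph with more than $t_r(n)$ edges has at least $t_{r-1}(m) + 2m + 1$ covered edges, and this is best possible.
\end{corollary}

The third concerns the same problem for a general graph $H$ in place of $K_{r+1}$, which is also raised in \cite{FM17, GL18}. An asymptotic solution for $3$-chromatic $H$ is announced in \cite{FM17}. The following applies, for instance, to every complete $(r+1)$-partite graph.

\begin{corollary} \label{cor:general}
Fix $\varepsilon > 0$ and a graph $H$ of chromatic number $r+1$ in which every edge lies in a $K_{r+1}$. For $t_r(n) + \varepsilon n^2 \leq e \leq \binom{n}{2}$, the minimum number of edges lying in copies of $H$, over graphs with $n$ vertices and $e$ edges, is $e - p_r(n,e) + o(n^2)$.
\end{corollary}

Theorem \ref{thm:main} rests on two lemmas, one for the bound and one for the extremal graphs.

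\begin{lemma} \label{lem:bound}
Let $G$ have $n$ vertices and $e > t_r(n)$ edges, and let $c$ be the largest size of a matching of uncovered edges. Then there is an integer $b \geq (r-1)(c+1)$ such that $(b,c)$ is feasible, every vertex is on at most $b$ uncovered edges, and $G$ has at most $bc$ uncovered edges.
\end{lemma}

\begin{lemma} \label{lem:equality}
Let $G$ have $n$ vertices, $e > t_r(n)$ edges, and exactly $p_r(n,e)$ uncovered edges. Then $G$ has a vertex partition as in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemmas \ref{lem:bound} and \ref{lem:equality}]
By Lemma \ref{lem:bound}, a graph with $n$ vertices and $e$ edges has at most $p_r(n,e)$ uncovered edges. If equality holds, Lemma \ref{lem:equality} gives the partition. Conversely, if there is such a partition, then all $p_r(n,e)$ edges between $B$ and $C$ are uncovered.

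It remains to see that a graph with such a partition exists. Take a feasible pair with $bc = p_r(n,e)$. The graph $G_r(n-b-c,b,c)$ has at least $e$ edges, and $bc \leq t_2(n) \leq t_r(n) < e$. So we can delete edges inside $A \cup B$ until exactly $e$ edges remain.
\end{proof}

The starting point of our argument is the proof of the Murty--Simon conjecture by Das and Fox \cite{DF26}. They fix a matching, and turn edges into non-edges by \emph{switching} an endpoint with its partner in the matching. The count is exact, so it works for all $n$, and they find the equality cases by varying the matching. We apply this idea to a matching of uncovered edges. For $r = 2$, if $xx^*$ is in such a matching, then every other edge $xy$ switches to a non-edge $x^*y$. For larger $r$ this fails, and we first grow a matching edge into a clique that avoids the rest of the matching. We also take the matching to be maximum, rather than maximal, so that its size controls the number of uncovered edges.

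Section \ref{sec:bound} contains the proofs of Lemma \ref{lem:bound} and Corollaries \ref{cor:threshold} and \ref{cor:general}. Section \ref{sec:equality} contains those of Lemma \ref{lem:equality} and Corollary \ref{cor:fm}.

\subsection*{AI Statement} The arguments and the text of this paper were produced by an AI model, Claude. No proof relies on a computer calculation.

\section{Proof of the bound} \label{sec:bound}

We show that a large matching of uncovered edges, together with a vertex on many uncovered edges, forces as many non-edges as there are in the construction. We then bound the number of uncovered edges in terms of the same two parameters.

\subsection{Setup and preliminaries}

We write $\ol{e}(G)$ for the number of non-edges of $G$. For integers $s \geq 1$ and $m$, let
\[ \ol{t}_s(m) = \sum_{i \geq 1} \max\{m - si, 0\}. \]
For $m \geq 0$ this is the number of non-edges of $T_s(m)$: when $m \geq s$, removing one vertex from each part destroys exactly $m - s$ non-edges. In this notation, Tur\'an's theorem says that a $K_{s+1}$-free graph on $m$ vertices has at least $\ol{t}_s(m)$ non-edges, with equality only for $T_s(m)$.

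The function $\ol{t}_s(m)$ is nondecreasing in $m$, is nonincreasing in $s$, and vanishes for $m \leq s$. For $c \geq 0$ and $m \geq sc$, it satisfies
\begin{equation} \label{eqn:peel}
\ol{t}_s(m) = \sum_{i=1}^{c} (m - si) + \ol{t}_s(m - sc).
\end{equation}

The number of non-edges of $G_r(n-b-c,b,c)$ is
\begin{equation} \label{eqn:N}
N(b,c) = \ol{t}_{r-1}(b) + \binom{c}{2} + c(n-b-c).
\end{equation}
Expanding the first term by \eqref{eqn:peel} and writing $\binom{c}{2} = \sum_{i=1}^c (c-i)$, we get
\begin{equation} \label{eqn:N-peeled}
N(b,c) = \sum_{i=1}^{c} (n - ri) + \ol{t}_{r-1}\big(b - (r-1)c\big) \qquad \text{whenever } b \geq (r-1)c.
\end{equation}
If $G$ has $n$ vertices and $e$ edges, then a pair with $b + c \leq n$ is feasible exactly when $N(b,c) \leq \ol{e}(G)$. Also, $G_r(a,b,c)$ is $r$-partite when $a \leq 1$. So for $e > t_r(n)$,
\begin{equation} \label{eqn:room}
b + c \leq n - 2 \qquad \text{for every feasible pair } (b,c).
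\end{equation}

Let $U$ be the spanning subgraph of $G$ formed by the uncovered edges, and let $B_x$ be the neighborhood of a vertex $x$ in $U$. We call a vertex set \emph{$K_r$-free} if it contains no $r$-vertex clique of $G$.

\begin{lemma} \label{lem:nbhd}
For every vertex $x$, the set $B_x$ is $K_r$-free. So is $B_x \cup \{y\}$, for every neighbor $y$ of $x$ in $G$.
\end{lemma}

\begin{proof}
Since $r \geq 2$, an $r$-vertex clique in either set contains some $z \in B_x$. Adding $x$ to this clique gives a $K_{r+1}$ through the uncovered edge $xz$, which is impossible.
\end{proof}

\subsection{Non-edges from a matching}

We remove cliques one at a time, as in Tur\'an's inductive proof of his theorem. Each clique must use only one edge of the matching, so it need not be a maximal clique of $G$, and some vertices may be adjacent to all of it. Switching limits the number of such vertices.

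\begin{lemma} \label{lem:one-clique}
Let $M$ be a matching of $c \geq 1$ uncovered edges in an $n$-vertex graph $G$, and let $xy \in M$. Then there is a clique $Q$ of size $q \leq r$ which contains $x$ and $y$, meets no other edge of $M$, and meets at least
\[ n - q - (r-q)(c-1) \]
non-edges of $G$.
\end{lemma}

\begin{proof}
Let $M' = M \setminus \{xy\}$, and let $Q$ be a maximal clique of $G - V(M')$ containing $x$ and $y$. Since $xy$ is uncovered, every clique of $G$ containing $Q$ has at most $r$ vertices. In particular, $q \leq r$.

Let $W$ be the set of vertices outside $Q$ that are adjacent to all of $Q$. Each vertex outside $Q \cup W$ has a non-neighbor in $Q$, so it suffices to prove that $\abs{W} \leq (r-q)(c-1)$. By the maximality of $Q$, we have $W \subseteq V(M')$.

\textbf{Case 1} ($q = r$). Then $Q$ cannot be extended in $G$, so $W$ is empty.

\textbf{Case 2} ($q = r-1$). Let $z \in W$, and let $z^*$ be its partner in $M'$. Then $z^* \notin W$, since otherwise $Q \cup \{z,z^*\}$ would be a clique of size $r+1$. So $W$ contains at most one end of each edge of $M'$, and $\abs{W} \leq c-1$.

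\textbf{Case 3} ($q \leq r-2$). Then $\abs{W} \leq \abs{V(M')} = 2(c-1) \leq (r-q)(c-1)$.
\end{proof}

A clique with $q < r$ vertices leaves $r-q$ extra vertices for each of the $c-1$ later steps. This exactly repays the term $(r-q)(c-1)$. In the induction we also keep track of a $K_r$-free set, whose surviving part supplies further non-edges at the end.

\begin{lemma} \label{lem:count}
Let $M$ be a matching of $c$ uncovered edges in an $n$-vertex graph $G$. Let $X$ be a $K_r$-free set, and let $j$ be the number of edges of $M$ disjoint from $X$. Then
\[ \ol{e}(G) \geq \sum_{i=1}^{c} (n - ri) + \ol{t}_{r-1}\big(\abs{X} + j - (r-1)c\big). \]
\end{lemma}

\begin{proof}
We use induction on $c$. For $c = 0$, this is Tur\'an's theorem applied to $G[X]$.

For $c \geq 1$, pick $xy \in M$ and take $Q$ from Lemma \ref{lem:one-clique}. Let $G' = G - Q$, $M' = M \setminus \{xy\}$ and $X' = X \setminus Q$. Then $M'$ is a matching of $c-1$ uncovered edges of $G'$, and $X'$ is $K_r$-free. Let $j'$ be the number of edges of $M'$ disjoint from $X'$.

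If $xy$ meets $X$, then $j' = j$, and $\abs{Q \cap X} \leq r-1$ because $X$ is $K_r$-free. If $xy$ is disjoint from $X$, then $j' = j-1$, and $\abs{Q \cap X} \leq q - 2 \leq r-2$. In both cases,
\[ \abs{X'} + j' - (r-1)(c-1) \geq k, \qquad \text{where } k = \abs{X} + j - (r-1)c. \]
Adding the non-edges that meet $Q$ to those given by the induction hypothesis for $G'$, we obtain
\begin{align*}
\ol{e}(G) &\geq n - q - (r-q)(c-1) + \sum_{i=1}^{c-1} (n - q - ri) + \ol{t}_{r-1}(k) \\
&= n - q + \sum_{i=2}^{c} (n - ri) + \ol{t}_{r-1}(k).
\end{align*}
Since $q \leq r$, this proves the lemma.
\end{proof}

Above the Tur\'an number, this count produces a feasible pair.

\begin{lemma} \label{lem:feasible}
In the setting of Lemma \ref{lem:count}, suppose that $G$ has $e > t_r(n)$ edges. Then $c \leq \ceil{n/r} - 2$, and $(b,c)$ is feasible for
\[ b = \max\{\abs{X} + j, \ (r-1)(c+1)\}. \]
\end{lemma}

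\begin{proof}
The hypothesis says that $\ol{e}(G) < \ol{t}_r(n)$. If $M$ contained $\ceil{n/r} - 1$ edges, then Lemma \ref{lem:count} applied to just those edges would give
\[ \ol{e}(G) \geq \sum_{i=1}^{\ceil{n/r}-1} (n - ri) = \ol{t}_r(n). \]
So $c \leq \ceil{n/r} - 2$, and in particular $n \geq rc$.

Let $k = b - (r-1)c$, which is the larger of $\abs{X} + j - (r-1)c$ and $r-1$. Since $\ol{t}_{r-1}$ vanishes up to $r-1$, Lemma \ref{lem:count} gives
\begin{equation} \label{eqn:count-k}
\ol{e}(G) \geq \sum_{i=1}^{c} (n - ri) + \ol{t}_{r-1}(k).
\end{equation}
If $k \geq n - rc$, then $\ol{t}_{r-1}(k) \geq \ol{t}_r(n - rc)$, and by \eqref{eqn:peel} the right side of \eqref{eqn:count-k} is at least $\ol{t}_r(n)$. This is impossible, so $k < n - rc$, which means that $b + c < n$. By \eqref{eqn:N-peeled}, the right side of \eqref{eqn:count-k} equals $N(b,c)$. Hence $(b,c)$ is feasible.
\end{proof}

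\subsection{Counting the uncovered edges}

We use the Tutte--Berge formula \cite{Ber58} in the following form. If the largest matching of a graph $F$ has $c$ edges, then there is a vertex set $S$ such that
\begin{equation} \label{eqn:tutte-berge}
c = \abs{S} + \sum_D \floor{\abs{V(D)}/2},
\end{equation}
where $D$ ranges over the components of $F - S$. The next lemma is a simple relative of the results of Chv\'atal and Hanson \cite{CH76} and of Alon and Frankl \cite{AF24} on graphs with bounded matching number.

\begin{lemma} \label{lem:edges}
Let $F$ be a $K_{r+1}$-free graph whose largest matching has $c$ edges. Suppose that $b \geq (r-1)(c+1)$ and that $F$ has maximum degree at most $b$. Then $F$ has at most $bc$ edges. If it has exactly $bc$ edges, then it has an independent set of $c$ vertices, each of degree $b$.
\end{lemma}

\begin{proof}
Take $S$ as in \eqref{eqn:tutte-berge}. Let $D$ be a component of $F - S$, and let $s = \floor{\abs{V(D)}/2}$, so that $s \leq c$. We claim that $D$ has at most $bs$ edges. This is clear if $s = 0$, so suppose that $s \geq 1$.

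If $r \geq 3$, then $b \geq 2c+2$, and $D$ has at most $\binom{2s+1}{2} = s(2s+1) < bs$ edges. If $r = 2$, then $D$ is triangle-free, so by Tur\'an's theorem it has at most $s(s+1) \leq bs$ edges. Here equality throughout requires $s = c$, $b = c+1$ and $D = K_{c,c+1}$.

At most $b\abs{S}$ edges meet $S$. Summing over the components and using \eqref{eqn:tutte-berge}, we find that $F$ has at most $bc$ edges.

Suppose that $F$ has exactly $bc$ edges, so all of these estimates are tight. If some component has $s \geq 1$, then it is $K_{c,c+1}$, we have $b = c+1$, and $S$ is empty by \eqref{eqn:tutte-berge}. The smaller side of this component is the required set. Otherwise $\abs{S} = c$, and exactly $bc$ edges meet $S$. Then $S$ is independent and all its vertices have degree $b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Let $M$ be a matching of $c$ uncovered edges, and let $x$ be a vertex of maximum degree in $U$. By Lemma \ref{lem:nbhd}, we may apply Lemma \ref{lem:feasible} with $X = B_x$. It gives a feasible pair $(b,c)$ with $b \geq \abs{B_x}$ and $b \geq (r-1)(c+1)$. The graph $U$ is $K_{r+1}$-free, so by Lemma \ref{lem:edges} it has at most $bc$ edges.
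\end{proof}

\subsection{Two consequences of the bound}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Let $q = \ceil{n/r}$, so that $m = n - q$, and take $(b,c)$ from Lemma \ref{lem:bound}. We have $c \leq q - 2$ by Lemma \ref{lem:feasible}, and $b \leq n - 2 - c$ by \eqref{eqn:room}. Since $q - 2 \leq (n-2)/2$, the number of uncovered edges is at most
\[ c(n-2-c) \leq (q-2)m. \]
Removing a largest part from $T_r(n)$ shows that $t_r(n) = t_{r-1}(m) + qm$. So at least $t_{r-1}(m) + 2m + 1$ edges are covered. The graph $G_r(2,m,q-2)$, which is $T_r(n)$ with one edge added to a largest part, attains this bound.
\end{proof}

Corollary \ref{cor:general} needs two standard tools, which are not used elsewhere in the paper. The first is a theorem of Erd\H{o}s \cite{Erd64}: for fixed $k$ and $h$, a $k$-uniform hypergraph on $m$ vertices with no complete $k$-partite subhypergraph with parts of size $h$ has $o(m^k)$ edges. The second is the clique removal lemma (see \cite{CF13}): an $m$-vertex graph with $o(m^{k})$ copies of $K_{k}$ can be made $K_{k}$-free by deleting $o(m^2)$ edges.

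\begin{proof}[Proof of Corollary \ref{cor:general}]
An edge in a copy of $H$ is covered, so the construction in the proof of Theorem \ref{thm:main} gives the upper bound. For the lower bound, let $G$ have $n$ vertices and $e$ edges, and let $R$ be the set of edges in no copy of $H$. We must show that $\abs{R} \leq p_r(n,e) + o(n^2)$.

Form an $(r+1)$-partite graph $\Gamma$ whose parts $V_1, \dots, V_{r+1}$ are copies of $V(G)$. Between $V_1$ and $V_2$, join two vertices when they correspond to an edge of $R$. Between any other two parts, join two vertices when they correspond to an edge of $G$.

Let $h = \abs{V(H)}$. There are no $h$-element subsets of $V_1, \dots, V_{r+1}$ that are pairwise completely joined. Indeed, they would correspond to disjoint subsets of $V(G)$, and give a complete $(r+1)$-partite subgraph of $G$ with parts of size $h$ that contains an edge of $R$. But every edge of such a subgraph lies in a copy of $H$. By the theorem of Erd\H{o}s, applied to the hypergraph of $(r+1)$-cliques, $\Gamma$ has $o(n^{r+1})$ copies of $K_{r+1}$.

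By the removal lemma, some set of $o(n^2)$ edges of $\Gamma$ meets all these copies. Delete the corresponding edges from $G$. The resulting graph has $e' = e - o(n^2)$ edges, and every surviving edge of $R$ is uncovered in it. For large $n$ we have $e' \geq t_r(n) + \varepsilon n^2/2$, so Lemma \ref{lem:bound} gives $\abs{R} \leq p_r(n,e') + o(n^2)$.

Finally, take a graph $G_r(a,b,c)$ with $n$ vertices, at least $e'$ edges, and $bc = p_r(n,e')$. Deleting the edges inside $A$ makes it $r$-partite, so $\binom{a}{2} \geq \varepsilon n^2/2$ and $a \geq \sqrt{\varepsilon}\,n$. Let $k = \ceil{(e - e')/a}$, which is $o(n)$. Each vertex moved from $C$ to $A$ adds at least $a$ edges, so either $c < k$ or $(b,c-k)$ is feasible for $e$. In both cases $p_r(n,e') \leq p_r(n,e) + kn = p_r(n,e) + o(n^2)$.
\end{proof}

\section{Characterization of the equality cases} \label{sec:equality}

We now prove Lemma \ref{lem:equality}. Let $G$ have $n$ vertices, $e > t_r(n)$ edges and exactly $p_r(n,e)$ uncovered edges. If $p_r(n,e) = 0$, we can take $B$ and $C$ to be empty, so assume that $p_r(n,e) > 0$.

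Take $(b,c)$ from Lemma \ref{lem:bound}. This pair is feasible and $G$ has at most $bc$ uncovered edges, so $bc = p_r(n,e)$. In particular, $c \geq 1$. Equality now holds in Lemma \ref{lem:edges} for $U$. Thus there is a set $C$ of $c$ vertices, independent in $U$, with $\abs{B_x} = b$ for all $x \in C$.

As in \cite{DF26}, the rest of the structure comes from the freedom to choose the matching.

\begin{lemma} \label{lem:tight}
Let $M$ be any matching of $c$ uncovered edges, let $X$ be any $K_r$-free set, and let $j$ be the number of edges of $M$ disjoint from $X$. Then $\abs{X} + j \leq b$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:feasible} gives a feasible pair $(b',c)$ with $b' > b$. Since $c \geq 1$, we get $b'c > p_r(n,e)$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:twins}
All vertices of $C$ have the same neighborhood $B$ in $G$. This set is $K_r$-free and has $b$ elements.
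\end{lemma}

\begin{proof}
Let $x \in C$. If $x$ had a neighbor $y \notin B_x$ in $G$, then $B_x \cup \{y\}$ would be a $K_r$-free set of size $b+1$, by Lemma \ref{lem:nbhd}. Lemma \ref{lem:tight} rules this out. So the neighborhood of $x$ in $G$ is the $K_r$-free set $B_x$.

Suppose that $B_{x'} \neq B_x$ for some $x' \in C$. These sets have the same size, so there is a vertex $y \in B_{x'} \setminus B_x$. Every vertex of $C$ has $b > c$ neighbors in $U$, all outside $C$. We can therefore greedily extend $x'y$ to a matching $M$ of $c$ uncovered edges, one at each vertex of $C$. The edge $x'y$ is disjoint from $B_x$. So for this matching and $X = B_x$, we have $\abs{X} + j \geq b+1$, contradicting Lemma \ref{lem:tight}.
\end{proof}

Let $A = V(G) \setminus (B \cup C)$. For the last step we use a theorem of Brouwer \cite{Bro81}: if $s \geq 2$ and $m \geq 2s+1$, then every $K_{s+1}$-free graph on $m$ vertices with at least $t_s(m) - \floor{m/s} + 2$ edges is $s$-partite.

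\begin{lemma} \label{lem:partite}
The graph $G[B]$ is $(r-1)$-partite.
\end{lemma}

\begin{proof}
For $r = 2$, the set $B$ is independent by Lemma \ref{lem:twins}. So let $s = r - 1 \geq 2$.

The pair $(b+1,c)$ is not feasible, as its product exceeds $p_r(n,e)$. On the other hand, $b + 1 + c \leq n$ by \eqref{eqn:room}. Since $\ol{t}_s(b+1) - \ol{t}_s(b) = \floor{b/s}$, it follows from \eqref{eqn:N} that
\[ \ol{e}(G) \leq N(b+1,c) - 1 = N(b,c) + \floor{b/s} - c - 1. \]
By Lemma \ref{lem:twins}, exactly $\binom{c}{2} + c(n-b-c)$ non-edges meet $C$. Subtracting these and using $c \geq 1$, we find that $G[B]$ has at most $\ol{t}_s(b) + \floor{b/s} - 2$ non-edges. Thus $G[B]$ is a $K_{s+1}$-free graph with at least $t_s(b) - \floor{b/s} + 2$ edges.

We have $b \geq s(c+1) \geq 2s$. If $b = 2s$, then $G[B]$ has at least $t_s(b)$ edges, so it is $T_s(b)$ by Tur\'an's theorem. If $b \geq 2s+1$, then Brouwer's theorem applies.
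\end{proof}

Lemmas \ref{lem:twins} and \ref{lem:partite} show that $A \cup B \cup C$ is the required partition. This proves Lemma \ref{lem:equality}, and with it Theorem \ref{thm:main}. To obtain the F\"uredi--Maleki conjecture, we only have to count the deleted edges.

\begin{proof}[Proof of Corollary \ref{cor:fm}]
Let $r = 2$, and let $G$ be a minimizer with $n$ vertices and $e > n^2/4$ edges. If $p_2(n,e) = 0$, then $(1,1)$ is not feasible, so $\ol{e}(G) < N(1,1) = n-2$. Hence $G$ is obtained from $G_2(n,0,0) = K_n$ by deleting fewer than $n-1$ edges.

Otherwise, take the partition from Theorem \ref{thm:main}, with parts of sizes $a$, $b$ and $c$. Then $b \geq 1$, and $G$ is obtained from $G_2(a,b,c)$ by deleting $\ol{e}(G) - N(b,c)$ edges inside $A \cup B$. In particular $(b,c)$ is feasible, so $a \geq 2$ by \eqref{eqn:room}. The pair $(b,c+1)$ has a larger product, so it is not feasible. Therefore
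\[ \ol{e}(G) - N(b,c) < N(b,c+1) - N(b,c) = a - 1. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF24} N.~Alon and P.~Frankl. Tur\'an graphs with bounded matching number. \emph{J. Combin. Theory Ser. B}, 165:223--229, 2024.

\bibitem{Ber58} C.~Berge. Sur le couplage maximum d'un graphe. \emph{C. R. Acad. Sci. Paris}, 247:258--259, 1958.

\bibitem{Bro81} A.~E. Brouwer. Some lotto numbers from an extension of Tur\'an's theorem. Report ZW 152, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{CH76} V.~Chv\'atal and D.~Hanson. Degrees and matchings. \emph{J. Combin. Theory Ser. B}, 20:128--138, 1976.

\bibitem{CF13} D.~Conlon and J.~Fox. Graph removal lemmas. In \emph{Surveys in Combinatorics 2013}, pages 1--49. Cambridge University Press, 2013.

\bibitem{DF26} S.~Das and J.~Fox. A proof of the Murty--Simon conjecture on diameter-$2$-critical graphs. arXiv:2610.39032, 2026.

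\bibitem{Erd64} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{EFR92} P.~Erd\H{o}s, R.~J. Faudree, and C.~C. Rousseau. Extremal problems involving vertices and edges on odd cycles. \emph{Discrete Math.}, 101:23--31, 1992.

\bibitem{FM17} Z.~F\"uredi and Z.~Maleki. The minimum number of triangular edges and a symmetrization method for multiple graphs. \emph{Combin. Probab. Comput.}, 26:525--535, 2017. arXiv:1411.0771.

\bibitem{GL18} V.~Gruslys and S.~Letzter. Minimizing the number of triangular edges. \emph{Combin. Probab. Comput.}, 27:580--622, 2018. arXiv:1605.00528.

\bibitem{GHV19} A.~Grzesik, P.~Hu, and J.~Volec. Minimum number of edges that occur in odd cycles. \emph{J. Combin. Theory Ser. B}, 137:65--103, 2019. arXiv:1605.09055.

\bibitem{Raz08} A.~A. Razborov. On the minimal density of triangles in graphs. \emph{Combin. Probab. Comput.}, 17:603--618, 2008.

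\bibitem{Rei16} C.~Reiher. The clique density theorem. \emph{Ann. of Math.}, 184:683--707, 2016.

\bibitem{Tur41} P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\end{thebibliography}

\end{document}
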